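\documentclass[11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{The quenched May--Wigner problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\mathrm{lo}}\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}

\title[Statistics on the May--Wigner transition]{Statistics on the May--Wigner transition:\\ The typical number of equilibria}
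\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the number of equilibria in the nonlinear May--Wigner model of Fyodorov and Khoruzhenko, a system of $N$ differential equations with Gaussian interactions. When the relaxation strength $m$ is below $1$, the mean number is known to be $e^{N\Sigma(m)+o(N)}$, whatever the proportion $\tau$ of gradient interactions. We decide when this rate is also the typical one. By Theorem~\ref{A}, for every $m<1$ it is typical if $\tau=0$, and it is strictly too large if $\tau>0$. By Theorem~\ref{B}, for every $\tau<1$ a typical system still acquires exponentially many equilibria as $m$ crosses $1$, at a rate asymptotic to $\frac{1-\tau}{1+\tau}\Sigma(m)$. The proofs treat close and distant pairs of points separately, as does a variance decomposition of Stecconi and Todino, which uses the Kac--Rice formula near the diagonal and the Wiener chaos expansion away from it. The outcome is a general criterion (Theorem~\ref{C}) that turns rough moment bounds on a number of zeros into a lower bound holding with high probability.
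\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Conventions and notation}
\begin{enumerate}[(i)]
\item Estimates are meant for $N$ large, and \emph{w.h.p.} means with probability tending to $1$ as $N\to\infty$. The constants $c,C>0$ may change from line to line and never depend on $N$.
\item $\|\cdot\|$ is the operator norm. Covariance matrices are compared as quadratic forms. The density of a random vector $U$ is $p_U$.
\item The \emph{Kac--Rice formula} \cite[Ch.~6]{AW} is the identity
\[
\E\sum_{x:\,G(x)=0}w(x)=\int p_{G(x)}(0)\,\E\big[\,|\det DG(x)|\,w(x)\bigm|G(x)=0\big]\,dx .
\]
Here $G$ is a smooth Gaussian map between spaces of equal dimension, each $G(x)$ is non-degenerate, and $w\ge0$ is a measurable function of $x$ and of the underlying Gaussian fields. The \emph{two-point} formula is this identity for $(G(x),G(x'))$.
\item For radial integrands in $\R^N$ we write $R=|x|^2$ and $dx=N^{O(1)}(2\pi eR/N)^{N/2}\,dR/R$.
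\end{enumerate}

\section{Introduction}
\subsection{General setting}
May \cite{May} observed that a large linear system with independent random couplings loses stability at a sharp threshold. To see what happens beyond it, Fyodorov and Khoruzhenko \cite{FK} introduced the nonlinear system
\begin{equation}\label{model}
\dot x=-x+f(x),\qquad f_i=-\partial_iV+\frac1{\sqrt N}\sum_j\partial_jA_{ij},\qquad x\in\R^N .
\end{equation}
We have rescaled time to make the relaxation rate equal to $1$. The matrix $A$ is antisymmetric. The \emph{potentials} $V$ and $A_{ij}$, $i<j$, are independent centered Gaussian fields with covariances $\Gamma_V(d)/N$ and $\Gamma_A(d)/N$, where
\[
d=\tfrac12|x-x'|^2,\qquad \Gamma_V(d)=\int e^{-\theta d}\,\nu_V(d\theta),\qquad \Gamma_A(d)=\int e^{-\theta d}\,\nu_A(d\theta).
\]
Here $\nu_V,\nu_A$ are fixed finite measures on $(0,\infty)$ with finite moments of all orders. One of them may be zero. Put $\Gamma=\Gamma_V+\Gamma_A$ and
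\[
\sigma^2=\Gamma''(0),\qquad m=1/\sigma,\qquad \tau=\Gamma_V''(0)/\Gamma''(0)\in[0,1].
\]
The parameter $m$ compares relaxation with interaction. For $\tau=1$ the system is a gradient flow. For $\tau=0$ the field $f$ is divergence free, and its Jacobian has asymptotically uncorrelated entries, as in May's model.

\subsection{The May--Wigner transition}
Let $\cN$ be the number of equilibria of \eqref{model}, that is, of zeros of $F(x)=x-f(x)$. By \cite{FK}, and \cite{F04} for $\tau=1$, one has $\E\cN\to1$ if $m>1$, whereas
\begin{equation}\label{annealed}
\frac1N\log\E\cN\longrightarrow\Sigma(m):=\frac{m^2-1}2-\log m>0\qquad\text{if }m<1 .
\end{equation}
Since $\cN\ge1$ by Brouwer's theorem, the equilibrium is w.h.p.\ unique when $m>1$. When $m<1$, the mean gives only an upper bound on $\cN$, because it could come from rare systems. Define
\[
\Sigma^-=\sup\{s:\cN\ge e^{sN}\text{ w.h.p.}\},\qquad \Sigma^+=\inf\{s:\cN\le e^{sN}\text{ w.h.p.}\}.
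\]
\begin{question}
Does a typical system acquire exponentially many equilibria as $m$ crosses $1$? Is $\Sigma^-=\Sigma^+=\Sigma(m)$ for $m<1$?
\end{question}

\subsection{The difficulty of the stationary model}
The equilibria lie in a region whose diameter is comparable to the correlation length of $f$. The values and the Jacobians of $f$ at two of them therefore remain correlated as $N\to\infty$, and there is no reason to expect $\E\cN^2\sim(\E\cN)^2$. A weaker second moment bound is of little use by itself, since $\log\cN$ is a discontinuous function of $f$ to which Gaussian concentration does not apply.

\section{Main results}
\subsection{Related existing results}
Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} refined \eqref{annealed} according to the instability index, again for the mean. The question of typical versus mean counts is reviewed in \cite{RF}.

The closest rigorous results concern fields on the sphere. For the critical points of the pure $p$-spin model, concentration was proved by Subag \cite{Su17} at low energy and by Subag and Zeitouni \cite{SZ} at all energies when $p\ge32$. Mixtures close to a pure model are treated in \cite{BSZ}. Kivimae \cite{Ki} proved concentration for the equilibria of the non-gradient analogue of the pure model when $p>9$. In the pure models two typical equilibria are almost orthogonal and the fields at these points are almost independent, so the difficulty just described is absent. For some other non-gradient systems, typical counts have been computed by the non-rigorous replica method \cite{RRBBT,FPRU}.

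For the model \eqref{model} with $\tau<1$, we know of no earlier proof that $\Sigma^->0$ for any $m$, nor of any upper bound on $\Sigma^+$ better than $\Sigma(m)$.

\subsection{Main results at a glance}
There are three theorems. Theorem~\ref{A} answers the second question above for all values of the parameters. Theorem~\ref{B} answers the first for every $\tau<1$ and gives the critical behavior. Theorem~\ref{C} is the abstract tool behind the lower bounds in both, and it is proved first.

\subsection{On the method: near the diagonal and away from it}
Stecconi and Todino \cite{ST} bound the variance of a nodal volume by three terms. Close pairs of points are handled by the two-point Kac--Rice formula. Distant pairs are handled by the chaos expansion, whose terms are bounded by powers of the covariance between jets. The lowest chaos is treated separately, and it cancels when the field solves the Helmholtz equation.

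We also treat close pairs, distant pairs and the lowest chaos separately, handling distant pairs by comparing Gaussian densities in the two-point formula. Here the lowest chaos is the first one, and the relevant equation is $\dv f=0$. Indeed the vector field $x\mapsto\E[\cN f(x)]$ is radial by symmetry, so it vanishes when it is divergence free. If $\tau>0$ there is no such cancellation, and testing $\cN$ against $\dv f(0)$ shows that its mean is atypical.

To make the covariance between distant jets small, we take two steps. First we move the origin to a zero of a smoothed version of $F$. Then we condition on everything except a few spherical harmonics of high degree around the new origin.

These steps have precedents. Working on a sphere around a well chosen center is the basis of Subag's TAP approach \cite{Su24}, and planting the center by Kac--Rice appears in Huang's work \cite{Hu}. Conditioning away the main fluctuations goes back to \cite{RW}, and combining a second moment with concentration to \cite{Fr}. The two-point computation on the sphere is of the type made in \cite{Su17,Ki}.

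\subsection{Theorem \ref{A}: when the mean is typical}
\begin{mainthm}\label{A}
Let $0<m<1$.
\begin{enumerate}[(i)]
\item If $\tau=0$, then $|\log\cN-N\Sigma(m)|\le N^{0.96}$ w.h.p. In particular $\Sigma^-=\Sigma^+=\Sigma(m)$.
\item If $0<\tau\le1$, then $\Sigma^+<\Sigma(m)$.
\end{enumerate}
\end{mainthm}

\subsection{Theorem \ref{B}: the transition of a typical system}
To vary $m$ we multiply $f$ by a constant, which leaves $\tau$ unchanged.
\begin{mainthm}\label{B}
Let $0\le\tau<1$.
\begin{enumerate}[(i)]
\item If $\sqrt\tau<m<1$, then
\[
\Sigma_\tau(m):=\Sigma(m)-\frac{\tau\,(1-m^2)^2}{2(1+\tau)\,m^2}>0,
\]
and $\PP\{\log\cN<N\Sigma_\tau(m)-N^{0.96}\}=O(N^{-q})$ for every $q$.
\item As $m\uparrow1$,
\[
\Sigma^-\sim\Sigma^+\sim\frac{1-\tau}{1+\tau}\,(1-m)^2 .
\]
\end{enumerate}
\end{mainthm}
For comparison, $\Sigma(m)\sim(1-m)^2$. The mean thus predicts the threshold and the critical exponent correctly, but misses the factor $\frac{1-\tau}{1+\tau}$.

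\subsection{Theorem \ref{C}: general abstract machinery}
For each $N$, consider the following data.
\begin{itemize}
\item A bounded open set $\cU\subset\R^N$, and a sum $X=X^\lo+X^\hi$ of two independent smooth Gaussian fields on $\cU$ with values in $\R^n$, $n\le N^4$. The vector $X^\hi(x)$ is centered, with invertible covariance $H_x$.
\item A smooth random map $G:\cU\to\R^N$ such that $G(x)$ and $DG(x)$ are deterministic affine functions of $X(x)$, the first one surjective.
\item A Borel set $\cG$ of matrices. Call $x\in\cU$ \emph{good} if $G(x)=0$ and $DG(x)\in\cG$, and let $\cZ$ be the number of good points.
\item A Borel set $\cD\subset\cU\times\cU$ containing the diagonal. Let $\cZ_\cD$ be the number of pairs of good points in $\cD$.
\item An event $\cE$ on which $\sup_x|H_x^{-1/2}X^\hi(x)|\le N^5$.
\end{itemize}
Let $p_*$ be the supremum of the conditional densities of the $G(x)$ given $X^\lo$.

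\begin{mainthm}\label{C}
Suppose that the following hold for some constants $s,T,q>0$.
\begin{enumerate}
\item $\Cov X^\lo(x)\le TH_x$ for all $x$, and $\mathrm{Vol}(\cU)\,p_*\sup_\cG|\det|\le e^{TN}$.
\item $\E\cZ\ge e^{Ns-TN^{0.9}}$, \ $\E[\cZ^2\one_\cE]\le e^{2Ns+TN^{0.9}}$, \ and $\E[\cZ\one_{\cE^c}]\le1$.
\item Near the diagonal, $\E[\cZ_\cD\one_\cE]\le e^{2Ns-N^{0.96}/T}$.
\item For $(x,x')\notin\cD$, \ $\|H_x^{-1/2}\Cov(X^\hi(x),X^\hi(x'))H_{x'}^{-1/2}\|\le N^{-q-10}$.
\end{enumerate}
Then $\PP\{\log\cZ<Ns-N^{0.96}\}=O(N^{-q})$.
\end{mainthm}

\subsection{Scope of the method and open problems}
For $\tau>0$ we determine the typical rate only to leading order at the threshold. We do not prove that $\Sigma^-=\Sigma^+$ at fixed $m$, and we give no lower bound when $m\le\sqrt\tau$, a range that includes all gradient flows with $m<1$. For $\tau=0$ it remains to find the limit law of $\cN/\E\cN$. The exponents $0.9$ and $0.96$ are not optimized.

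\section{Preliminaries}
\subsection{Covariances}\label{cov}
Set
\[
B(d)=\Gamma'(d)-\Gamma'(0),\qquad b(d)=\Gamma_V''(d),\qquad b_0=b(0)=\tau\sigma^2,\qquad y=-\tfrac1N\dv f=\tfrac1N\Delta V .
\]
The function $B$ is bounded, increasing and strictly concave, with $B'(0)=\sigma^2$ and $0\le b\le B'$. If $\tau=0$, then $y\equiv0$. With $h=x-x'$, differentiation gives
\begin{equation}\label{exact}
N\,\E f(x)f(x')^\top=-\Gamma'(d)I-b(d)hh^\top+\tfrac1N\big[(\Gamma_A'(d)-2d\,\Gamma_A''(d))I+\Gamma_A''(d)hh^\top\big].
\end{equation}
We write $\simeq$ when the scalar coefficients on the two sides, and each of their derivatives, differ by $O(1/N)$ uniformly in $d\ge0$. Then
\begin{equation}\label{approx}
\begin{gathered}
N\,\E f(x)f(x')^\top\simeq-\Gamma'(d)I-b(d)hh^\top,\\
N\,\E f(x)y(x')\simeq-b(d)h,\qquad N\,\E y(x)y(x')\simeq b(d).
\end{gathered}
\end{equation}
Given $t>0$, a bar denotes convolution with the Gaussian density of covariance $\frac tNI$. This operation sends $e^{-\theta d}$ to $(1+\theta t/N)^{-N/2}e^{-\theta d/(1+\theta t/N)}$. Hence \eqref{approx} remains true with $\Gamma'$ and $b$ evaluated at $d+t/2$ if one factor carries a bar, and at $d+t$ if both do.

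An \emph{elliptic matrix} with parameters $(\varsigma^2,\beta)$, $|\beta|\le\varsigma^2$, is
\begin{equation}\label{ell}
Y=\sqrt{\varsigma^2+\beta}\;\frac{W+W^\top}2+\sqrt{\varsigma^2-\beta}\;\frac{W-W^\top}2,
\end{equation}
where $W$ has independent centered Gaussian entries of variance $1/N$. Let $Y_0$ be its traceless part. Differentiating \eqref{exact} at $h=0$ shows that
\begin{equation}\label{jac}
DF(x)=(1+y(x))I-Y_0,\qquad\text{with }f(x),\ y(x),\ Y_0\text{ independent},
\end{equation}
and with parameters $(\sigma^2+\Gamma_A''(0)/N,\ b_0-\Gamma_A''(0)/N)$. The same holds for $\bar F(x)=x-\bar f(x)$, with parameters $(B'(t),b(t))+O(1/N)$.

\subsection{Determinants}
Define
\[
\Omega(z)=\frac{z^2}{2(\sigma^2+b_0)}+\log\sigma-\frac12,\qquad L(M)=\frac12\log\det(MM^\top+N^{-2/3}I)\ \ge\ \log|\det M| .
\]
The next lemma is proved in Appendix~\ref{app}.
\begin{lemma}\label{det}
\begin{enumerate}[(a)]
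\item Let $Y$ be as in \eqref{ell}, with $\varsigma^2$ and $\varsigma^2+\beta$ in a compact subset of $(0,\infty)$. For $0<\theta\le\varsigma^{-2}$, real $z,\alpha$, and a unit vector $v$,
\[
\E\det(zI+\alpha vv^\top-Y_0)^2\le N^C(1+\alpha^2)\exp N\Big(\frac{\theta z^2}{1+\beta\theta}-1-\log\theta\Big).
\]
For the matrix in \eqref{jac}, the choice $\theta=\varsigma^{-2}$ gives the bound $N^C(1+\alpha^2)e^{2N\Omega(z)}$.
\item Let $\tau<1$ and let $Y_0$ be as in \eqref{jac}. Uniformly for bounded $z$, we have $L(zI-Y_0)\le N\Omega(z)+\frac12N^{0.9}$ outside an event of probability $e^{-N^{1.1}}$. For fixed $|z|<\sigma(1+\tau)$, also $L(zI-Y_0)\ge N\Omega(z)-\frac12N^{0.9}$ w.h.p.
\item Let $M=M'+W'$, where $W'$ is independent of $M'$, has zero diagonal, and has independent centered Gaussian entries of variance $c/N$ off the diagonal. If $\|M\|\le N$ w.h.p., then $L(M)-\log|\det M|\le N^{3/4}$ w.h.p.
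\end{enumerate}
\end{lemma}

\subsection{Two elementary tools}
Let $(U,\Lambda)$ be jointly Gaussian, with $U$ non-degenerate and $\Lambda$ real and centered. Tilting by $e^\Lambda$ only translates the law of $U$. Therefore
\begin{equation}\label{chernoff}
p_U(u)\,\PP\{\Lambda\ge\ell\mid U=u\}\le(\max p_U)\,e^{\frac12\Var\Lambda-\ell}.
\end{equation}
We shall also meet the function
\begin{equation}\label{S}
S(\beta,b)=\frac12\log\beta-\frac{1+b}2+\frac{(1+b)^2}{2(\beta+b)}=\frac12\int_1^\beta\frac{(w-1)(w-b^2)}{w(w+b)^2}\,dw .
\end{equation}
Substituting $\sigma=1/m$ and $b_0=\tau/m^2$ gives
\begin{equation}\label{Stau}
\Sigma_\tau(m)=S(\sigma^2,b_0)=\Omega(1+b_0)-b_0/2 .
\end{equation}
The condition $\sqrt\tau<m<1$ means $b_0<1<\sigma^2$. Under it, the integral in \eqref{S} shows that $\Sigma_\tau(m)>0$.

\section{Proof of Theorem \ref{C}}
Put $Z=\E[\cZ\mid X^\lo]$ and $Z'=\E[\cZ\one_\cE\mid X^\lo]\le Z$.

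\smallskip\noindent\textbf{(I) The conditional mean.}
Let $\varphi_x$ be the density of $X^\hi(x)$. By the Kac--Rice formula,
\begin{equation}\label{Z}
Z=\int_\cU\int_{\R^n}\varphi_x(\xi-X^\lo(x))\,\mu_x(d\xi)\,dx,\qquad \mu_x(d\xi)=|\det DG|\,\one_\cG(DG)\,\delta_0(G)\,d\xi,
\end{equation}
where $G$ and $DG$ are viewed as affine functions of $\xi$. The positive measure $\mu_x$ is deterministic. By (1) and (2), this formula satisfies $0<Z\le e^{TN}$ for every value of $X^\lo$.

\smallskip\noindent\textbf{(II) Off-diagonal behavior.}
Take $(x,x')\notin\cD$ and let $K$ be the matrix in (4). The joint density of $H_x^{-1/2}X^\hi(x)$ and $H_{x'}^{-1/2}X^\hi(x')$, divided by the product of its marginals, is Mehler's kernel, which sums the contributions of all the chaoses. The joint covariance differs from the identity by a matrix of norm $\|K\|$. Hence the logarithm of the kernel at $(\zeta,\zeta')$ is at most $C\|K\|(n+|\zeta|^2+|\zeta'|^2)$, which is $O(N^{-q})$ for $|\zeta|,|\zeta'|\le N^5$. The conditional two-point formula then gives
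\begin{equation}\label{off}
\E[\cZ^2\one_\cE\mid X^\lo]\le(1+CN^{-q})Z^2+\E[\cZ_\cD\one_\cE\mid X^\lo].
\end{equation}

\smallskip\noindent\textbf{(III) The lower tail of $Z$.}
Let $k$ be a unit vector in the Cameron--Martin space of $X^\lo$. By (1), $|H_x^{-1/2}k(x)|^2\le T$ for all $x$. Formula \eqref{Z} then exhibits $\lambda\mapsto e^{T\lambda^2/2}Z(X^\lo+\lambda k)$ as a mixture of log-convex functions, so it is log-convex. Thus $\phi(\lambda)=TN-\log Z(X^\lo+\lambda k)$ is non-negative, and $\phi-T\lambda^2/2$ is concave. At a point of differentiability,
\[
0\le\phi\big(\lambda-\phi'(\lambda)/T\big)\le\phi(\lambda)-\phi'(\lambda)^2/(2T).
\]
It follows that $\Xi=\sqrt{TN-\log Z}$ is $\sqrt{T/2}$-Lipschitz along the Cameron--Martin space.

By (2) and the Paley--Zygmund inequality for $Z'$, we have $Z\ge\frac14e^{Ns-TN^{0.9}}$ with probability at least $e^{-CN^{0.9}}$. This event has the form $\{\Xi\le\Xi_0\}$, with $\Xi_0\le C\sqrt N$. Gaussian concentration \cite[Ch.~4]{Bo} gives $\Xi\le\Xi_0+CN^{0.45}$ with probability at least $1-e^{-N^{0.9}}$. In that case
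\begin{equation}\label{tail}
Z\ge e^{Ns-CN^{0.95}} .
\end{equation}

\smallskip\noindent\textbf{(IV) Near-diagonal behavior and conclusion.}
By (2), (3) and Markov's inequality, outside an event of probability $3e^{-N^{0.9}}$ we have \eqref{tail} together with
\[
Z-Z'\le e^{N^{0.9}},\qquad \E[\cZ_\cD\one_\cE\mid X^\lo]\le e^{2Ns-N^{0.96}/(2T)} .
\]
By \eqref{tail}, these two quantities are at most $N^{-q}Z$ and $N^{-q}Z^2$. So \eqref{off} yields $\Var(\cZ\one_\cE\mid X^\lo)\le CN^{-q}Z'^2$. By Chebyshev's inequality, $\cZ\ge Z'/2\ge e^{Ns-N^{0.96}}$ with conditional probability $1-O(N^{-q})$. \qed

\section{Recentering}
Let $m<1$. Since $B'(0)>1$, there is a unique $t>0$ with
\[
B(t)=t,\qquad\text{and then}\qquad b_t:=b(t)\le B'(t)<1 .
\]
From now on bars refer to this $t$. Define
\[
\tilde f=f-\bar f(0),\qquad \tilde F(x)=x-\tilde f(x),\qquad \frac{d\Q}{d\PP}=e^{N\bar y(0)-N\bar v/2},
\]
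where $\bar v=N\Var\bar y(0)=b_t+O(1/N)$. Passing from $\PP$ to $\Q$ shifts the means of the Gaussian fields and preserves their covariances.

\begin{proposition}\label{transfer}
Let $\mathcal A$ be a measurable set of smooth maps $\R^N\to\R^N$, invariant under translations of the argument. Then $\PP\{F\in\mathcal A\}\le N^C\,\Q\{\tilde F\in\mathcal A\}^{1/2}$, with $C$ independent of $\mathcal A$.
\end{proposition}
\begin{proof}
The stationary Gaussian field $\bar f$ grows sublinearly, so $\bar F$ is onto by Brouwer's theorem. For each $w\in\R^N$, the map $F(w+\cdot)-w$ has the law of $F$. Hence
\[
\PP\{F\in\mathcal A\}=\PP\{F-w\in\mathcal A\}\le\E\big[\#\bar F^{-1}(w)\,\one_{\mathcal A}(F-w)\big].
\]
Integrate against a probability density $\chi(w)$. The area formula and stationarity give
\begin{align*}
\PP\{F\in\mathcal A\}&\le\int\E\big[\chi(\bar F(x))\,|\det D\bar F(x)|\,\one_{\mathcal A}\big(F(x+\cdot)-\bar F(x)\big)\big]\,dx\\
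&=\int\E\big[\chi(x-\bar f(0))\,|\det D\bar F(0)|\,\one_{\mathcal A}(\tilde F)\big]\,dx=\E\big[|\det D\bar F(0)|\,\one_{\mathcal A}(\tilde F)\big].
\end{align*}
By Cauchy--Schwarz it remains to bound $J=\E[\det D\bar F(0)^2\,e^{-N\bar y+N\bar v/2}]$, where $\bar y=\bar y(0)$. Since $B'(t)<1$, we may use Lemma~\ref{det}(a) with $\theta=1$ and $\beta=b_t+O(1/N)$. From the identity
\[
\frac{(1+\bar y)^2}{1+\beta}-1=2\bar y-\beta+\frac{(\bar y-\beta)^2}{1+\beta}
\]
we get $J\le N^Ce^{N(\bar v-\beta)}\,\E_\Q\exp\big(N(\bar y-\beta)^2/(1+\beta)\big)$. Under $\Q$, the variable $\bar y$ has mean $\bar v=\beta+O(1/N)$ and variance $\bar v/N$. The last expectation is therefore bounded, because $2b_t/(1+b_t)<1$.
\end{proof}

\section{The lower bound: proof of Theorem \ref{B}(i)}
In this section $b_0<1<\sigma^2$, so that $\tau<1$ and $\nu_A\ne0$. All probabilities and expectations refer to $\Q$. Fix an integer $q\geq1$ and put
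\[
s=\Sigma_\tau(m),\qquad z=1+b_0,\qquad \delta=e^{-4N^{0.9}} .
\]
We apply Theorem~\ref{C} to $G=\tilde F$, with
\begin{align*}
\cU&=\{t<|x|^2<t+\delta^{10}\},\qquad \cD=\{|r|\ge N^{-1/100}\},\quad\text{where } r=\frac{x\cdot x'}{|x||x'|},\\
\cG&=\{M:\ \tr M\ge Nz,\quad N\Omega(z)-N^{0.9}\le\log|\det M|\le L(M)\le N\Omega(z)+N^{0.9}\}.
\end{align*}

\subsection{The decomposition: hypotheses (1) and (4)}
Let $P_k(x,x')$ be the scalar product of the traceless parts of $x^{\otimes k}$ and $x'^{\otimes k}$. It is the zonal harmonic
\begin{equation}\label{zonal}
P_k(x,x')=(x\cdot x')^k+\sum_{1\le j\le k/2}O(N^{-j})\,(x\cdot x')^{k-2j}|x|^{2j}|x'|^{2j},
\end{equation}
with constant coefficients. Both $P_k$ and $(x\cdot x')^k-P_k$ are positive semidefinite kernels.

Let $k_0=100(q+13)$, and let $U$ be a non-zero potential, with measure $\nu$. Expanding $e^{\theta x\cdot x'}$ in its covariance, we can write $U$ as the sum of two independent Gaussian fields. One of them, $U^\hi$, is centered with covariance
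\[
\frac1N\sum_{k=k_0}^{k_0+2}P_k(x,x')\int\frac{\theta^k}{k!}\,e^{-\theta(|x|^2+|x'|^2)/2}\,\nu(d\theta).
\]
On each sphere around $0$, the field $U^\hi$ is orthogonal to the polynomials of degree at most $2$. So it contributes neither to $\nabla\bar U(0)$ nor to $\bar y(0)$. Thus, under $\Q$ as under $\PP$, it is an independent summand of
\[
\tilde U(x)=U(x)-x\cdot\nabla\bar U(0).
\]
The fields $\tilde U$ are the potentials of $\tilde f$. Let $X(x)$ collect their gradients and Hessians at $x$, let $X^\hi(x)$ collect those of the $U^\hi$, and let $X^\lo=X-X^\hi$.

\begin{lemma}\label{jets}
For $x\in\cU$, the covariances of the pair (gradient, Hessian) at $x$ of the three fields $U$, $\tilde U$, $U^\hi$ are within constant factors of each other. They are at least $c/N$.
\end{lemma}
\begin{proof}
Use orthonormal coordinates in which the index $0$ is radial and the indices $i,j\ge1$ are tangential. The laws are invariant under the stabilizer $O(N-1)$ of $x$. By Schur's lemma each covariance is block diagonal, with blocks determined by the covariances of
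\[
\partial_{ij}U\ \ (i\ne j),\qquad(\partial_iU,\ \partial_{0i}U),\qquad\Big(\partial_0U,\ \partial_{00}U,\ \frac1N\sum_{i\ge1}\partial_{ii}U\Big).
\]
These three matrices are $O(1/N)$ for each of the fields. It suffices to bound them below by $c/N$ for $U^\hi$.

Let $\rho=|x|$. Up to a positive weight, the component of $\sqrt N\,U^\hi$ indexed by $(k,\theta)$ is $\phi_k(\rho)\Upsilon(x/\rho)$. Here $\phi_k=\rho^ke^{-\theta\rho^2/2}$, and $\Upsilon$ is an isotropic spherical harmonic of degree $k$. By \eqref{zonal}, the variances of $\Upsilon$, $\nabla_i\Upsilon$, $\nabla^2_{ij}\Upsilon$ tend to $1$, $k$, $k(k-1)$. Since $\Upsilon$ has eigenvalue $k(k+N-2)$, the three quantities above are
\[
\rho^{-2}\phi_k\,\nabla^2_{ij}\Upsilon,\qquad\big(\phi_k/\rho,\ (\phi_k/\rho)'\big)\nabla_i\Upsilon,\qquad\big(\phi_k',\ \phi_k'',\ -\theta\phi_k+O(1/N)\big)\Upsilon .
\]
The Wronskian of $\phi_{k_0},\phi_{k_0+1},\phi_{k_0+2}$ does not vanish. So the sum over $k$ of the limiting covariances is positive definite in each case. Integrating over a compact set of $\theta$ of positive measure concludes the proof.
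\end{proof}

The lemma gives $\Cov X^\lo(x)\le CH_x$. It also gives $p_*\le(CN)^{N/2}$, because $\Cov f(x)\ge c/N$. Since $\mathrm{Vol}(\cU)\le(C/N)^{N/2}$, hypothesis (1) holds.

Off $\cD$, formula \eqref{zonal} bounds the entries of $\Cov(X^\hi(x),X^\hi(x'))$ by $CN^{-1}N^{-(k_0-4)/100}$. This matrix has one block of size at most $N^2$ for each potential. The norm in (4) is thus at most $CN^{2-(k_0-4)/100}\le N^{-q-10}$.

\subsection{The event $\cE$}
Let $\cE$ be the event that all partial derivatives of order at most $3$ of all the $\tilde U$ and $U^\hi$ are bounded by $N^2$ on $\{|x|\le\sqrt t+1\}$. On $\cE$ we have $|H_x^{-1/2}X^\hi(x)|\le N^5$, as required.

The Dudley and Borell inequalities show that $\cE^c$ has probability at most $e^{-N^2}$. This remains true given $\tilde F(x)=0$, because that conditioning reduces covariances and shifts the mean by a Cameron--Martin vector of norm $O(\sqrt N)$. By Kac--Rice, $\E[\cZ\one_{\cE^c}]\le e^{CN-N^2}\le1$.

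If $M\in\cG$, then $L(M)-\log|\det M|\le2N^{0.9}$, so the least singular value of $M$ is at least $N^{-1/3}e^{-2N^{0.9}}$. By Taylor's formula, \emph{on $\cE$ distinct good points are at distance at least $\delta$.}

\subsection{Covariances on the sphere}
Let $\hat f,\hat y$ be the centered versions of $\tilde f,y$. For $|x|^2=|x'|^2=t$ we have $d=t(1-r)$. Set
\[
\gamma=b(t-tr)\in[0,b_0],\qquad \varrho=\frac{B(t)-B(t-tr)}t=\sum_{k\ge1}\varrho_kr^k .
\]
All the $\varrho_k$ are positive, and their sum is $B(t)/t=1$. By Section~\ref{cov}, $\E\tilde f(x)\simeq-b_tx$, $\E y(x)\simeq b_t$, and
\begin{equation}\label{sph}
\begin{gathered}
N\,\E\hat f(x)\hat f(x')^\top\simeq t\varrho I-\gamma hh^\top+b_t(xx^\top+x'x'^\top),\\
N\,\E\hat f(x)\hat y(x')\simeq-\gamma h-b_tx',\qquad N\,\E\hat y(x)\hat y(x')\simeq\gamma .
\end{gathered}
\end{equation}
Put $u(x)=x\cdot\hat f(x)/t$. At a good point the tangential part of $\hat f$ vanishes, and
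\begin{equation}\label{good}
u=1+b_t+O(1/N),\qquad \hat y\ge b_0-b_t-O(1/N).
\end{equation}

\subsection{The first moment}
\begin{lemma}\label{first}
$\E\cZ=e^{Ns+O(N^{0.9})}$.
\end{lemma}
\begin{proof}
Fix $x\in\cU$. The $N-1$ tangential components of $\hat f(x)$ have variance $(t+O(1/N))/N$. They are independent of each other and of $(u,\hat y)$, and
\[
N\Cov(u,\hat y)=\begin{pmatrix}1+2b_t&-b_t\\-b_t&b_0\end{pmatrix}+O(1/N).
\]
The limit matrix is invertible if $\tau>0$, and it maps $(1,1)$ to $(1+b_t,\,b_0-b_t)$. Therefore
\[
p_{\tilde F(x)}(0)\;\Q\{y(x)\in\mathcal I\mid\tilde F(x)=0\}=N^{O(1)}(2\pi t/N)^{-N/2}e^{-N(1+b_0)/2},
\]
both for $\mathcal I=[b_0,\infty)$ and for $\mathcal I=[b_0,b_0+1/N]$. This is also true for $\tau=0$, where $y\equiv0$. Multiplying by $\mathrm{Vol}(\cU)e^{N\Omega(z)}$ gives $e^{Ns+O(N^{0.9})}$, by \eqref{Stau}. It remains to show that $M=D\tilde F(x)$ lies in $\cG$ w.h.p., given $\tilde F(x)=0$ and any admissible value $y(x)\in[b_0,b_0+1/N]$.

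The trace condition holds by construction. By $O(N-1)$-invariance, neither the tilt nor the conditioning affects the traceless part of the tangential block of $M$. The radial row and column have conditional variances $O(1/N)$. Their means vanish, except for the corner entry, whose mean is bounded. So we can couple $M$ with $zI-Y_0$ in such a way that, w.h.p., both have norm at most $N$ and they differ by a matrix of rank at most $2$ plus $O(1/N)I$.

By interlacing of singular values, the first perturbation changes $L$ by $O(\log N)$. The second changes it by $O(N^{1/3})$. We also have $z<\sigma(1+\tau)$, because $\sigma(1+\tau)-z=(\sigma-1)(1-\tau\sigma)>0$. Lemma~\ref{det}(b) now gives $|L(M)-N\Omega(z)|\le\frac23N^{0.9}$ w.h.p.

Finally, Lemma~\ref{jets} shows that the covariance of $(\tilde f(x),Df(x))$ dominates $c$ times that of $(f(x),Df(x))$. Conditional covariances are monotone, so that of $M$ dominates $c\Cov Y_0$. Since $\tau<1$, the matrix $M$ has a summand $W'$ as in Lemma~\ref{det}(c). Hence $M\in\cG$ w.h.p.
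\end{proof}

\subsection{The two-point formula: hypotheses (2) and (3)}
\begin{lemma}\label{pairs}
For $0\le r_0\le1$, the expected number of pairs of good points with $|h|\ge\delta$ and $|r|\ge r_0$ is at most $\exp(2Ns-cNr_0^4+CN^{0.9})$.
\end{lemma}
\begin{proof}
Define
\[
\omega=\sqrt{\frac{1-\varrho^2}{1-r^2}},\qquad a=\frac{1-r\varrho}{1-r^2}.
\]
We have $|\varrho|\le|r|\big(1-(1-\varrho_1)(1-|r|)\big)$ and $(1-r\varrho)^2=(1-r^2)(1-\varrho^2)+(r-\varrho)^2$. Hence
\begin{equation}\label{omega}
a\ge\omega\ge1+cr^2>\gamma .
\end{equation}
Moreover $\omega\to\infty$ as $r\to-1$, because $|\varrho(-1)|<1$.

\smallskip\noindent\emph{Step 1: uniformity of the errors.}
The quotient $(\hat f(x)-\hat f(x'))/|h|$ is an average of directional derivatives of $\hat f$. So $N$ times any covariance involving it is still given by \eqref{sph}, up to $O(1/N)$, uniformly in $h$. Since $|h|\ge\delta$ and $\cU$ has thickness $O(\delta^{10})$, projecting $x$ and $x'$ onto the sphere $|x|^2=t$ causes smaller errors still. We may thus compute covariances on that sphere.

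\smallskip\noindent\emph{Step 2: the density.}
The vector $\big(\hat f(x)+\hat f(x'),\ (\hat f(x)-\hat f(x'))/|h|\big)$ has covariance at least $c/N$. Indeed, the potentials $A_{ij}$ contribute $t\varrho_A(r)I$ to \eqref{sph}, where $\varrho_A(r)=\sum_{k\ge1}\varrho_{A,k}r^k$ has positive coefficients. Thus $\varrho_A(1)+\varrho_A(r)\ge c$ and $\varrho_A(1)-\varrho_A(r)\ge c(1-r)$.

We use this bound in the plane of $x,x'$, and \eqref{sph} in the other $N-2$ directions. The density of $(\tilde F(x),\tilde F(x'))$ is then at most
\[
C\delta^{-2}(2\pi t/N)^{-N}(1-\varrho^2)^{-(N-2)/2}.
\]
For two uniform points, $r$ has density at most $N(1-r^2)^{(N-3)/2}$. On $\cG$ the determinants are at most $e^{N\Omega(z)+N^{0.9}}$, and $2\Omega(z)+1=2s+z$ by \eqref{Stau}. If \eqref{chernoff} provides a further factor $Ce^{-NI(r)}$, the two-point formula therefore bounds our expectation by
\begin{equation}\label{int}
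e^{2Ns+CN^{0.9}}\int_{|r|\ge r_0}\omega^{-(N-2)}\,e^{N(z-I(r))}\,\frac{dr}{\sqrt{1-r^2}} .
\end{equation}
On a fixed neighborhood of $r=-1$ we have $\log\omega\ge z+1$, and $I=0$ suffices. From now on $1+r\ge c$, so that $\omega$ is bounded.

\smallskip\noindent\emph{Step 3: the choice of $\Lambda$.}
Set
\begin{align*}
W_1&=u(x)+\hat y(x)+u(x')+\hat y(x'),\\
W_2&=\frac1{1+r}\Big(u(x)+u(x')-\frac{2h\cdot(\hat f(x)-\hat f(x'))}{|h|^2}\Big).
\end{align*}
At a good point, $\hat f(x)=x-\E\tilde f(x)$ is $x$ times a smooth function of $|x|^2$. Together with \eqref{good}, this shows that $W_1\ge2z-O(1/N)$ and $W_2=O(1/N)$ if both points are good.

To compute the covariances, let $g(x)=\hat f(x)+\hat y(x)x$. On the sphere, \eqref{sph} becomes $N\,\E g(x)g(x')^\top\simeq t\varrho I+\gamma x'x^\top$, and
\[
W_1=\frac{x\cdot g(x)+x'\cdot g(x')}t,\qquad W_2=\frac{(x'-rx)\cdot g(x)+(x-rx')\cdot g(x')}{t(1-r^2)} .
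\]
Up to $O(1/N)$, we obtain
\[
\tfrac N2\Var W_1=1+b_0+r\varrho+r^2\gamma,\qquad\tfrac N2\Var W_2=a+\gamma,\qquad\tfrac N2\Cov(W_1,W_2)=\varrho+r\gamma .
\]
For $W_3=W_1-\frac{\varrho+r\gamma}{a+\gamma}W_2$ it follows, again up to $O(1/N)$, that
\[
\tfrac N2\Var W_3=b_0+\frac{\omega^2+a\gamma}{a+\gamma}=b_0+\omega-\frac{(a-\omega)(\omega-\gamma)}{a+\gamma}\le b_0+\omega,
\]
by \eqref{omega}. Taking $\Lambda=NzW_3/(b_0+\omega)$ in \eqref{chernoff} gives $I(r)=z^2/(b_0+\omega)$. The exponent in \eqref{int} is then
\[
-\log\omega+z-\frac{z^2}{b_0+\omega}=-2S(\omega,b_0)\le-cr^4,
\]
by \eqref{S}, \eqref{omega} and $b_0<1$.
\end{proof}

\subsection{Conclusion}
On $\cE$, a pair of good points is either diagonal or has $|h|\ge\delta$. Since $s>0$, Lemma~\ref{first} makes the diagonal pairs negligible. Lemma~\ref{pairs} with $r_0=0$ and $r_0=N^{-1/100}$ completes the verification of (2) and (3).

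By Theorem~\ref{C}, the $\Q$-probability that $\tilde F$ has fewer than $e^{Ns-N^{0.96}}$ zeros is $O(N^{-q})$. The number of zeros is invariant under translations, and $q$ is arbitrary. Proposition~\ref{transfer} therefore proves Theorem~\ref{B}(i). \qed

\section{The upper bounds}
\subsection{The first chaos: proof of Theorem \ref{A}}
Let $\tau\in[0,1]$, and let $\kappa\ge0$ be small. By \eqref{approx} and the Cameron--Martin theorem, $\E[\cN e^{N\kappa y(0)}]$ equals $e^{N\kappa^2b_0/2+O(1)}$ times the mean number of zeros of
\[
\mu x-f(x),\qquad\text{where }\mu=\mu(R)\simeq1+\kappa\,b(R/2).
\]
The Jacobian of this map is $(\mu+y)I-Y_0$ plus a bounded deterministic multiple of $xx^\top/R$. It is independent of $f(x)$. By Lemma~\ref{det}(a) and a Gaussian integration in $y$, its mean absolute determinant is at most
\[
N^C\,\E e^{N\Omega(\mu+y)}\le N^C\exp N\Big(\frac{\mu^2}{2\sigma^2}+\log\sigma-\frac12\Big)=N^C\mu^Ne^{N\Sigma(m\mu)} .
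\]
Put $w=\mu^2R/(N\Var f_1(0))$, which is comparable to $R$. The Kac--Rice formula gives
\begin{equation}\label{tilt}
\E[\cN e^{N\kappa y(0)}]\le N^Ce^{N\kappa^2b_0/2}\int_0^\infty e^{N\Sigma(m\mu)}\,(we^{1-w})^{N/2}\,\frac{dR}R .
\end{equation}
For $\kappa=0$ this says $\E\cN\le N^Ce^{N\Sigma(m)}$. With Markov's inequality and Theorem~\ref{B}(i) for $\tau=0$, it proves part (i).

Now let $\tau>0$, so that $b>0$ everywhere. Since $\Sigma'(m)<0$, for small $\kappa$ we have $\Sigma(m\mu)\le\Sigma(m)-c\kappa\,b(R/2)+O(1/N)$. Where $w\le2$, the radius is bounded and $b(R/2)\ge c$. The region $w>2$ contributes at most $e^{N(\Sigma(m)-c)}$ to the integral. In both statements $c$ does not depend on $\kappa$. Thus \eqref{tilt} is at most $\exp N(\Sigma(m)-c\kappa+\kappa^2b_0/2+o(1))$. Fix $\kappa>0$ so small that this rate is below $\Sigma(m)$. Since $y(0)\to0$ in probability, Markov's inequality proves part (ii). \qed

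\subsection{Near the threshold: proof of Theorem \ref{B}(ii)}
Put $\varepsilon=\sigma^2-1\sim2(1-m)$. The definition of $\Sigma_\tau$ gives $\Sigma_\tau(m)\sim\frac{1-\tau}{1+\tau}(1-m)^2$. By Theorems~\ref{A}(i) and~\ref{B}(i), it suffices to prove that, for $0<\tau<1$,
\begin{equation}\label{goal}
\Sigma^+\le S(\sigma^2,b_0)+o(\varepsilon^2)\qquad\text{as }\varepsilon\to0 .
\end{equation}
Note that $t\to0$ with $\varepsilon$. The limit $N\to\infty$ is always taken first.

\smallskip\noindent\textbf{(I) Reduction to tame zeros.}
Call a zero $x$ \emph{tame} if
\[
|y(x)-\tau|\le\sqrt\varepsilon\qquad\text{and}\qquad\log|\det DF(x)|\le N\Omega(1+y(x))+N^{0.9}.
\]
This is a condition on $DF(x)$ alone. By Kac--Rice and \eqref{jac}, the mean number of zeros that violate it is the expectation of $|\det DF(0)|$ on the event that $DF(0)$ violates it. We have
\[
\Omega(1+y)-\frac{y^2}{2b_0}=\Sigma(m)-\frac{(y-\tau)^2}{2\sigma^2\tau(1+\tau)},\qquad\Sigma(m)=O(\varepsilon^2).
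\]
For small $\varepsilon$, Lemma~\ref{det}(a) then shows that violations of the first condition contribute $o(1)$. The remaining violations contribute $o(1)$ by Lemma~\ref{det}(a),(b) and Cauchy--Schwarz. So w.h.p.\ all zeros of $F$ are tame.

Let $\cN^*$ be the number of tame zeros of $\tilde F$, and let $\mathcal H=\{|\bar y(0)-b_t|\le N^{-1/4}\}$. Then $\Q(\mathcal H^c)\le e^{-c\sqrt N}$. By Proposition~\ref{transfer} and Markov's inequality,
\begin{equation}\label{red}
\Sigma^+\le\limsup\frac1N\log\E_\Q[\cN^*\one_{\mathcal H}]=\frac{b_t}2+\limsup\frac1N\log\E[\cN^*\one_{\mathcal H}].
\end{equation}

\smallskip\noindent\textbf{(II) The Kac--Rice exponent.}
The correlation between $f(x)$ and $\bar f(0)$ tends to $0$ as $R\to\infty$, uniformly in $N$ and in small $\varepsilon$. For large $R$, the covariance of $\tilde f(x)$ thus lies between $c/N$ and $C/N$. Hence the region $R\ge R_1$ contributes at most $e^{-N}$ to $\E_\Q[\cN^*\one_{\mathcal H}]$, for some $R_1$ independent of $\varepsilon$.

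For $R\le R_1$ put
\[
u=\frac{x\cdot\tilde f(x)}R,\qquad b_1=b\Big(\frac{R+t}2\Big),\qquad \beta=\frac{2B(\frac{R+t}2)-B(t)}R\ \ge\ \frac{B(R)}R,
\]
where the inequality is the concavity of $B$. For fixed $\varepsilon$, we have $\beta R\ge2B(t/2)-B(t)>0$. By Section~\ref{cov}, the tangential components of $\tilde f(x)$ have variance $(\beta R+O(1/N))/N$, and
\[
N\Cov\big(u,\,y(x),\,\bar y(0)\big)\longrightarrow\begin{pmatrix}\beta+2b_1&-b_1&-b_1\\-b_1&b_0&b_1\\-b_1&b_1&b_t\end{pmatrix}.
\]
At a zero, $u=1$. Split the range of $y=y(x)$ into intervals of length $1/N$. On each of them apply \eqref{chernoff} with $\Lambda=N(\lambda u+\kappa y(x)+\bar\kappa\bar y(0))$. The contribution of $(R,y)$ to the right side of \eqref{red} has exponential rate at most
\[
\Psi=\frac{1-\log\beta}2+\Omega(1+y)-\lambda+\frac{\beta\lambda^2}2-\kappa y+\frac{b_0\kappa^2}2+\frac{b_t}2(1-\bar\kappa)^2+b_1(\lambda-\kappa)(\lambda-\bar\kappa).
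\]
The multipliers $\lambda,\kappa,\bar\kappa$ may be any bounded functions of $(R,y)$. Taking them equal to zero shows that a neighborhood of $R=0$ is negligible. It remains to bound $\Psi$ uniformly. Fix a small $\eta>0$.

\smallskip\noindent\textbf{(III) The range $\eta\le R\le R_1$.}
Let $\varepsilon\to0$. Uniformly in this range, $y,b_0,b_t\to\tau$ and $\Omega(1+y)\to\tau/2$. Also $\beta$ and $b_1$ converge to the values of $B(R/2)/(R/2)$ and $b(R/2)$ in the model with $m=1$. These limits satisfy $b_1\le\beta<1$. With $\bar\kappa=\kappa$, the limit of $\Psi$ is
\[
\frac{1-\log\beta}2-\lambda+\frac{\beta\lambda^2}2+\tau(1-\kappa)^2+b_1(\lambda-\kappa)^2 .
\]
Its minimum over $\kappa$ and $\lambda$ is $-S(\beta,\hat b)$, where $\hat b=2\tau b_1/(\tau+b_1)$. Since $\hat b^2\le\tau b_1<\beta<1$, this minimum is negative by \eqref{S}. By compactness, we can make $\Psi<0$ throughout this range once $\varepsilon$ is small.

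\smallskip\noindent\textbf{(IV) The range $R\le\eta$.}
Take $\varepsilon$ so small that $t\le\eta$. The constants in this step depend neither on $\eta$ nor on $\varepsilon$. We have $|b_0-b_1|+|b_0-b_t|\le C\eta$ and $\beta\ge1-C\eta$. Put $\xi=y-b_0$ and $p=\min(1,|\beta-1|)$, and choose
\[
\lambda=\frac{1+y}{\beta+b_0},\qquad\kappa=\lambda+\chi,\qquad\bar\kappa=1-\chi,\qquad\text{with }\chi=\xi/\sqrt\eta .
\]
Then $|\lambda-1|\le C(p+|\xi|)$, and
\begin{align*}
\Psi={}&\frac12\log\frac{\sigma^2}\beta+\frac{(1+y)^2}2\Big(\frac1{\sigma^2+b_0}-\frac1{\beta+b_0}\Big)\\
&+\chi\big((b_0-b_1)(\lambda-1)-\xi\big)+\frac{\chi^2}2(b_0+b_t-2b_1).
\end{align*}
The first line is at most $S(\sigma^2,b_0)-S(\beta,b_0)+C|\xi|(\varepsilon+p)$. Since $b_0$ stays away from $1$, \eqref{S} gives $S(\beta,b_0)\ge cp^2$ when $\eta$ is small. Therefore, for small $\eta$,
\[
\Psi\le S(\sigma^2,b_0)-cp^2-\frac{\xi^2}{\sqrt\eta}+C|\xi|(\varepsilon+p+|\xi|)\le S(\sigma^2,b_0)+C\sqrt\eta\,\varepsilon^2 .
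\]
As $\eta$ is arbitrary, \eqref{goal} follows. \qed

\appendix
\section{Proof of Lemma \ref{det}}\label{app}
Let $Y$ be as in \eqref{ell}, and put $\vartheta=\beta/\varsigma^2$ and $\zeta=z\sqrt N/\varsigma$. Akemann, Phillips and Sommers \cite{APS} proved that
\[
\E\det(zI-Y)^2=\Big(\frac{\varsigma^2}N\Big)^NN!\sum_{l=0}^N\vartheta^l\sum_{k=0}^l\frac{\mathrm{He}_k(\zeta/\sqrt\vartheta)^2}{k!},
\]
where the $\mathrm{He}_k$ are the monic Hermite polynomials. Both sides are polynomials in $\vartheta$. By Mehler's formula, the double sum is the coefficient of $w^N$ in
\begin{equation}\label{gen}
\frac{\mathcal M(w)}{(1-w)(1-\vartheta w)},\qquad\mathcal M(w)=(1-\vartheta^2w^2)^{-1/2}\exp\frac{\zeta^2w}{1+\vartheta w}.
\end{equation}

\smallskip\noindent\emph{Proof of (a).}
All coefficients of \eqref{gen} are non-negative, being second moments up to positive factors. Evaluating at $w=\theta\varsigma^2(1-1/N)$ gives the claimed bound for $\E\det(zI-Y)^2$.

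By invariance we may take $v=e_1$. The determinant is affine in $Y_{11}$, which is independent of the other entries and has variance at least $c/N$. So adding $\alpha vv^\top$ costs a factor at most $CN(1+\alpha^2)$.

Finally, $Y=Y_0+gI$, where $g$ is an independent centered Gaussian variable with variance of order $N^{-2}$. Expansion in Legendre polynomials shows that a polynomial $P$ of degree $N$ satisfies
\[
P(z)^2\le(N+1)^2\,N\int_0^{1/N}P(z-w)^2\,dw\le CN^2\,\E P(z-g)^2 .
\]
Applying this for each value of $Y_0$ proves (a).

\smallskip\noindent\emph{Proof of (c).}
We use the negative second moment identity, as in \cite{TV}. Let $k=\lceil N^{2/3}\rceil$ and let $M_1$ consist of the first $N-k$ rows of $M$. If $\|M\|\le N$, Fischer's inequality gives
\[
2L(M)\le\log\det(M_1M_1^\top)+N^{-2/3}\tr(M_1M_1^\top)^{-1}+Ck\log N .
\]
The trace is the sum of the inverse squared distances from each row of $M_1$ to the span of its other rows. The normal space of that span contains a $k$-dimensional subspace in which the row has independent noise of variance $c/N$. So the trace has mean at most $CN^2/k$.

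Next, $\log|\det M|-\frac12\log\det(M_1M_1^\top)=\sum_{i>N-k}\log d_i$, where $d_i$ is the distance from row $i$ to the span of the preceding rows. For $i<N$ there is noise in at least one normal direction, so $\PP\{d_i\le N^{-3}\}\le CN^{-5/2}$. For $i=N$, let $v$ be a unit normal to the first $N-1$ rows. Orthogonality to the first row gives $|M_{1N}v_N|\le\|M\|\sqrt{1-v_N^2}$. Since $|M_{1N}|\ge1/N$ w.h.p., we get $\sqrt{1-v_N^2}\ge N^{-2}/2$ w.h.p. The noise of the last row along $v$ then has standard deviation at least $cN^{-5/2}$, so $d_N\ge N^{-3}$ w.h.p. Altogether $L(M)-\log|\det M|\le N^{3/4}$ w.h.p.

\smallskip\noindent\emph{Proof of (b).}
We use concentration of the regularized determinant, as in \cite{BBM}. Let $Y'$ be the elliptic matrix with parameters $(\sigma^2,b_0)$ built from the same $W$ as $Y_0$. The Hilbert--Schmidt norm of $Y'-Y_0$ has mean $O(N^{-1/2})$, and $L$ is $N^{5/6}$-Lipschitz for that norm. Hence $L(zI-Y_0)$ and $L':=L(zI-Y')$ have the same mean up to $O(N^{1/3})$. Both are $CN^{1/3}$-Lipschitz functions of standard Gaussian variables, so a deviation $N^{0.9}/4$ from the mean has probability at most $e^{-N^{1.1}}$. It remains to estimate $\E L'$.

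The bound $\E\det(zI-Y')^2\le N^Ce^{2N\Omega(z)}$ and part (c) give $L'\le N\Omega(z)+2N^{3/4}$ w.h.p. By concentration, $\E L'\le N\Omega(z)+3N^{3/4}$.

Now let $|z|<\sigma(1+\tau)$. For $\vartheta=\tau\in[0,1)$ the coefficients of $\mathcal M$ are non-negative, and
\[
\frac{\mathcal M'(1)}{\mathcal M(1)}=\frac{\zeta^2}{(1+\tau)^2}+O(1)\le(1-c)N .
\]
By Markov's inequality, the coefficients of index at most $N$ sum to at least $c\mathcal M(1)$. So \eqref{gen} gives
\[
c\,e^{2N\Omega(z)}\le\E\det(zI-Y')^2\le\E e^{2L'}\le e^{2\E L'+CN^{2/3}},
\]
that is, $\E L'\ge N\Omega(z)-CN^{2/3}$. \qed

\end{document}
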